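\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}

\begin{document}
\title{Zero divisors in tensor products of composition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Albert, a tensor product of two quaternion algebras has no zero divisors precisely when its Albert form is anisotropic. We determine how far this criterion extends to composition algebras in characteristic different from $2$. It remains true when one of the two factors is associative, but it fails for two octonion algebras. We give an explicit counterexample over a rational function field in six variables. Every counterexample with a zero divisor of the smallest possible tensor rank is a specialization of this one.
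\end{abstract}

\noindent{\tt MSC-2020}: primary: 17A75, 17A35; secondary: 11E81, 16K20.

\noindent{\tt keywords}: octonion algebras, Albert form, zero divisors, nonassociative division algebras, linkage, indecomposable algebras

\tableofcontents

\section{Introduction}

One of the basic results on quaternion algebras is due to A.~A.~Albert. The tensor product of two quaternion division algebras has zero divisors if and only if the factors share a quadratic subfield. Equivalently, a certain $6$-dimensional quadratic form, now called the Albert form, is isotropic; see \cite{Alb} and \cite[III.4.8]{Lam}. For products of three or more quaternion algebras, the analogous criterion was disproved by Mammone and Tignol \cite{MT}.

One can also keep two factors and allow them to be arbitrary composition algebras. Allison \cite{All} defined the Albert form in this generality, and Morandi, P\'erez-Izquierdo and Pumpl\"un \cite{MPP} related its Witt index to the common subalgebras of the factors. In characteristic $0$, Allison proved that the Albert form is anisotropic if and only if the product is a \emph{structurable} division algebra. Rigby \cite{Ri} extended this to all characteristics other than $2$ and $3$. These theorems concern conjugate inverses, however, and do not tell us whether a product of two nonzero elements can vanish. An isotropic Albert form always produces zero divisors. As far as we know, the converse has remained undecided for two octonion algebras.

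In this paper we decide it for all dimensions of the factors. We write $(a,b,c)$ for the octonion algebra with norm $\langle1,-a\rangle\otimes\langle1,-b\rangle\otimes\langle1,-c\rangle$.

\begin{main}
Let all fields have characteristic different from $2$.
\begin{enumerate}[\rm(i)]
\item Let $C_1$ and $C_2$ be composition division algebras of dimension at least $2$, one of which is associative. Then $C_1\otimes C_2$ has no zero divisors if and only if its Albert form is anisotropic.
\item Let $k_0$ be any field and let $k=k_0(\sigma,\delta,x,y,u,v)$ be the rational function field in six variables. Put
\[
C_1=(x,\;x^2+\sigma x+\delta,\;u^2-\delta),\qquad
C_2=(y,\;y^2+\sigma y+\delta,\;v^2-\delta).
\]
Then the Albert form of $C_1\otimes_kC_2$ is anisotropic, but $C_1\otimes_kC_2$ has a zero divisor which is a sum of four pure tensors.
\item Let $C_1$ and $C_2$ be octonion algebras over a field $k$, with anisotropic Albert form. Then no sum of at most three pure tensors is a zero divisor in $C_1\otimes_kC_2$. If some sum of four pure tensors is a zero divisor, then $C_1$ and $C_2$ are given by the formulas in {\rm(ii)} for suitable $\sigma,\delta,x,y,u,v\in k$.
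\end{enumerate}
\end{main}

To find zero divisors, we view an element of $C_1\otimes C_2$ as a linear map between quadratic spaces and look at its singular values. This leads to the family in (ii). The harder task is to show that the Albert form of this family is anisotropic. We do so by specializing to a pair of octonion algebras built from an indecomposable division algebra of degree $8$ and exponent $2$. Such algebras were discovered by Amitsur, Rowen and Tignol \cite{ART}. Related phenomena were used by Hoffmann and Tignol \cite{HT} and by Izhboldin and Karpenko \cite{IK} to construct $14$-dimensional forms in $I^3$ which are not similar to a difference of pure parts of Pfister forms. Our argument also needs results of Peyre \cite{Pe} and Karpenko \cite{Ka} on Severi--Brauer varieties.

\paragraph{Organization of the paper}
Section~\ref{s:prelim} collects the facts we need about composition algebras, quadratic forms and Brauer groups. In Section~\ref{s:sing} we study zero divisors through their singular values and prove part (i). In Section~\ref{s:family} we introduce the six-parameter family, construct its zero divisors and prove part (iii). In Section~\ref{s:anis} we establish the anisotropy, which completes the proof of part (ii).

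\section{Preliminaries}\label{s:prelim}

All fields have characteristic different from $2$, and $\kb$ is an algebraic closure of $k$. For a quadratic form $n$ we put $n(a,b)=\frac12(n(a+b)-n(a)-n(b))$. We write $\pf{a_1,\dots,a_m}=\bigotimes_i\langle1,-a_i\rangle$.

\subsection{Composition algebras and Albert forms}

We refer to \cite[Chapter 1]{SV} for composition algebras. Such an algebra $C$ is determined by its norm $n$, and it is a division algebra exactly when $n$ is anisotropic. An element $s$ is \emph{pure} if it is orthogonal to $1$; in that case $s^2=-n(s)$. We write $n'$ for the restriction of $n$ to the pure elements. The left multiplications satisfy
\begin{equation}\label{eq:cliff}
L_{\overline a}L_b+L_{\overline b}L_a=L_aL_{\overline b}+L_bL_{\overline a}=2\,n(a,b).
\end{equation}
The quaternion algebra $(a,b)$ has norm $\pf{a,b}$, and the octonion algebra $(a,b,c)$ has norm $\pf{a,b,c}$.

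\begin{definition}
Let $C_1,C_2$ be composition algebras over $k$ of dimension at least $2$, with norms $n_1,n_2$. The \emph{Albert form} of $C_1\otimes_kC_2$ is $n_1'\perp-n_2'$. We call $C_1$ and $C_2$ \emph{linked} if this form is isotropic.
\end{definition}

Two unlinked octonion algebras are automatically division algebras, since the norm of a split octonion algebra has an isotropic pure part. The next lemma is well known.

\begin{lemma}\label{l:link}
Two composition division algebras $C_1,C_2$ of dimension at least $2$ are linked if and only if $n_1$ and $n_2$ both become isotropic over $k(\sqrt a)$ for some $a\in k^\times$. In that case $C_1\otimes_kC_2$ has zero divisors.
\end{lemma}
\begin{proof}
The algebras are linked if and only if there are nonzero pure elements $s_i\in C_i$ with $s_1^2=s_2^2$. If this common square is $a$, then both norms are isotropic over $k(\sqrt a)$, and
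\[(s_1\otimes1+1\otimes s_2)(s_1\otimes1-1\otimes s_2)=0.\]
Conversely, suppose $n_i$ becomes isotropic over $k(\sqrt a)$. By \cite[VII.3.1]{Lam}, there are orthogonal nonzero $b,b'\in C_i$ with $n_i(b')=-a\,n_i(b)$. Then $\overline b\,b'/n_i(b)$ is pure with square $a$.
\end{proof}

\subsection{Anisotropic forms}

We use two theorems of Springer. An anisotropic form stays anisotropic under extensions of odd degree \cite[VII.2.7]{Lam}. If $q_0,q_1$ are anisotropic over $K$, then $q_0\perp tq_1$ is anisotropic over $K((t))$ \cite[VI.1.9]{Lam}. We also need a specialization argument.

\begin{lemma}\label{l:spec}
Let $p_1,\dots,p_m\in K[X_1,\dots,X_r]$, and let $\xi\in K^r$ be such that all $p_j(\xi)\ne0$. If $\langle p_1(\xi),\dots,p_m(\xi)\rangle$ is anisotropic over $K$, then $\langle p_1,\dots,p_m\rangle$ is anisotropic over $K(X_1,\dots,X_r)$.
\end{lemma}
\begin{proof}
An isotropic vector can be scaled so that its entries lie in the ring $K(X_1,\dots,X_{r-1})[X_r]$ and are not all divisible by $X_r-\xi_r$. Substitute $X_r=\xi_r$ and use induction on $r$.
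\end{proof}

\subsection{Algebras of exponent two}

We write Brauer groups additively, and put $H^m(F)=H^m(F,\mathbb Z/2)$. We identify $(a,b)$ with its Brauer class and with $(a)\cup(b)\in H^2(F)$. Let $Z=F(\sqrt d)$ be a quadratic field extension, with norm $N$. The following facts are standard.
\begin{enumerate}[(B1)]
\item A class in $\Br F$ which is split by $Z$ equals $(d,b)$ for some $b\in F^\times$.
\item For $a\in F^\times$ and $w\in Z^\times$, the corestriction of $(a,w)$ is $(a,Nw)$. Restriction followed by corestriction is multiplication by $2$.
\item If $(a,b)=(a',b')$, then both are equal to $(a,\nu)=(a',\nu)$ for some $\nu\in F^\times$; see \cite[III.4.13]{Lam}.
\end{enumerate}
The next lemma is a case of the norm principle of Elman and Lam \cite{EL}.

\begin{lemma}\label{l:norm}
Let $a\in F^\times$ and $w\in Z^\times$ satisfy $(a,Nw)=0$. Then $w=rw'$ with $r\in F^\times$ and $(a,w')=0$ in $\Br Z$. In particular, $(a,w)=(a,r)$ in $\Br Z$.
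\end{lemma}
\begin{proof}
We may assume that $a$ is not a square in $Z$. Let $\epsilon\colon Z\to F$ be the coefficient of $\sqrt d$. The transfer $\epsilon_*\langle w\rangle$ has determinant $-Nw$. Hence $\epsilon_*(w\pf a)$ is similar to $\pf{a,Nw}$, and so it is isotropic. This means that $w(\alpha^2-a\beta^2)\in F^\times$ for some $\alpha,\beta\in Z$.
\end{proof}

Finally, we state the two deeper results on which Section~\ref{s:anis} depends.

\begin{theorem}\label{t:indec}
\begin{enumerate}[\rm(i)]
\item Every field has an extension over which there is a central division algebra of degree $8$ and exponent $2$ that is not a tensor product of three quaternion algebras {\rm\cite[Corollary 5.4]{Ka}}.
\item Every central division $F$-algebra of degree $8$ and exponent $2$ contains a subfield $F(\sqrt{a_1},\sqrt{a_2},\sqrt d)$ of degree $8$ over $F$ {\rm\cite{Ro}}.
\end{enumerate}
\end{theorem}

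\begin{theorem}[Peyre, Karpenko]\label{t:kernel}
Let $A$ be a division algebra which is a tensor product of three quaternion $F$-algebras, and let $X$ be its Severi--Brauer variety. Then the kernel of $H^3(F)\to H^3(F(X))$ is $\{(h)\cup[A]\mid h\in F^\times\}$.
\end{theorem}
\begin{proof}
With coefficients in $\mathbb Q/\mathbb Z(2)$, the kernel modulo these cup products is isomorphic to the torsion subgroup of $\CH^2(X)$, by \cite{Pe}. This subgroup is zero for a decomposable division algebra of prime exponent, by \cite[Proposition 5.3]{Ka}. The map $H^3(F)\to H^3(F,\mathbb Q/\mathbb Z(2))$ is injective by the Merkurjev--Suslin theorem.
\end{proof}

\section{Singular values and zero divisors}\label{s:sing}

Let $C_1,C_2$ be composition algebras over $k$. We identify $z=\sum a_i\otimes b_i\in C_1\otimes_kC_2$ with the linear map
\[\varphi_z\colon C_1\to C_2,\qquad c\mapsto\sum n_1(a_i,c)\,b_i.\]
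The \emph{rank} of $z$ is the rank of $\varphi_z$. It is the least number of pure tensors with sum $z$. The tensor product of the two conjugations is an anti-automorphism which preserves rank. It therefore suffices to study \emph{left} zero divisors, that is, nonzero $z$ for which $L_z$ is singular. Singularity of $L_z$ can be tested over $\kb$.

\subsection{The operator of left multiplication}

\begin{proposition}\label{p:sing}
Suppose that, over $\kb$,
\[z=\sum_{i=1}^r\lambda_i\,e_i\otimes e_i',\qquad r\ge1,\]
where $e_1,\dots,e_r$ and $e_1',\dots,e_r'$ are orthonormal families.
\begin{enumerate}[\rm(i)]
\item If $L_z$ is singular, then $\sum\varepsilon_i\lambda_i=0$ for some signs $\varepsilon_i=\pm1$.
\item If $\dim C_2=8$ and $r\le7$, then the converse holds as well.
\end{enumerate}
\end{proposition}
\begin{proof}
For $i\ge2$, put $E_i=L_{\overline{e_1}}L_{e_i}$ and $E_i'=L_{\overline{e_1'}}L_{e_i'}$. By \eqref{eq:cliff} we have $E_iE_j=-L_{\overline{e_i}}L_{e_j}$. Hence the $E_i$ anticommute pairwise and have square $-1$, and the same holds for the $E_i'$. It follows that the operators $T_i=E_i\otimes E_i'$ commute and have square $1$. Moreover,
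\[\bigl(L_{\overline{e_1}}\otimes L_{\overline{e_1'}}\bigr)L_z=\lambda_1+\sum_{i=2}^r\lambda_iT_i,\]
and the first factor on the left is invertible. Diagonalizing the $T_i$ simultaneously proves (i).

For (ii), we must show that every choice of signs $\varepsilon_2,\dots,\varepsilon_r$ occurs on a common eigenvector of $T_2,\dots,T_r$. Extend the $e_i'$ to an orthonormal basis $e_1',\dots,e_8'$, and define $E_8'$ as above. Let $I\subseteq\{2,\dots,r\}$ be nonempty. If $|I|$ is even, then $\prod_{i\in I}E_i'$ anticommutes with each of its factors. If $|I|$ is odd, it anticommutes with $E_8'$. In both cases its trace is zero, and hence so is the trace of $\prod_{i\in I}T_i$. The projection $\prod_{i=2}^r\frac12(1+\varepsilon_iT_i)$ therefore has trace $2^{1-r}\dim(C_1\otimes C_2)$, which is nonzero in $k$.
\end{proof}

\subsection{Zero divisors of small rank}

\begin{proposition}\label{p:small}
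Let $C_1,C_2$ be unlinked composition division algebras of dimension at least $2$, and let $z$ be a left zero divisor of rank $r\le4$. Put $\varphi=\varphi_z$ and $U=(\ker\varphi)^\perp$. Let $s$ be the self-adjoint operator on $U$ defined by
\[n_1(sa,b)=n_2(\varphi a,\varphi b)\qquad(a,b\in U).\]
Then $r=4$, the algebra $k[s]$ is a quadratic field extension of $k$, and the determinant of $n_1|_U$ is not a square.
\end{proposition}
\begin{proof}
By Springer's theorem, the hypotheses persist over the perfect closure of $k$, and the conclusions descend from it. So we assume that $k$ is perfect. We will use the following observation twice.
\begin{quote}
$(*)$ There is no similitude from a subspace of $C_1$ of dimension at least $2$ onto a subspace of $C_2$.
\end{quote}
Indeed, a plane in such a subspace becomes isotropic over some $k(\sqrt a)$. So does its image, and this contradicts Lemma~\ref{l:link}.

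Since the norms are anisotropic, $s$ is invertible, and every $s$-invariant subspace has an invariant orthogonal complement. Thus $s$ is diagonalizable over $\kb$. Choose an orthonormal eigenbasis $e_1,\dots,e_r$ of $U\otimes\kb$, with eigenvalues $\lambda_1^2,\dots,\lambda_r^2$. The vectors $e_i'=\lambda_i^{-1}\varphi(e_i)$ are orthonormal, and $z=\sum\lambda_ie_i\otimes e_i'$. By Proposition~\ref{p:sing}(i), we can choose the signs of the $\lambda_i$ so that $\sum\lambda_i=0$. In particular, $r\ge2$.

Suppose first that the $\lambda_i^2$ are distinct. Then no nonempty proper subfamily of the $\lambda_i$ has sum zero. Indeed, its complement would have sum zero too, and one of the two has at most two members. Define $\tau$ by $\tau e_i=\lambda_ie_i$. Every square root of $s$ commutes with $s$, so it is diagonal in the basis $(e_i)$. Consequently $\tau$ and $-\tau$ are the only square roots of $s$ with trace zero, and every element of the Galois group of $\kb/k$ sends $\tau$ to $\pm\tau$. Let $\gamma$ be a nonzero matrix entry of $\tau$ in a $k$-basis of $U$. Then $\gamma^2\in k$, and $\tau_0=\gamma^{-1}\tau$ is a self-adjoint operator defined over $k$. For $a\in U$ we obtain
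\[n_2(\varphi\tau_0^{-1}a)=n_1(\tau_0^{-1}s\tau_0^{-1}a,a)=\gamma^2n_1(a),\]
which contradicts $(*)$.

Hence $s$ has a repeated eigenvalue. This eigenvalue does not lie in $k$, since otherwise $\varphi$ would be a similitude on the corresponding eigenspace. Its conjugates are also repeated. It follows that $r=4$ and that $Z=k[s]$ is a quadratic field extension.

Since $s$ is self-adjoint, there is a symmetric $Z$-bilinear form $\beta$ on the $2$-dimensional $Z$-space $U$ such that
\begin{equation}\label{eq:transfer}
n_1(a,b)=\Tr_{Z/k}\beta(a,b),\qquad n_2(\varphi a,\varphi b)=\Tr_{Z/k}\bigl(s\,\beta(a,b)\bigr).
\end{equation}
Write $\beta\cong\langle b_1,b_2\rangle$. Modulo squares, the determinant of $n_1|_U$ is $N_{Z/k}(b_1b_2)$. If this were a square, Hilbert's Theorem~90 would give $b_1b_2\in k^\times Z^{\times2}$. Then $\beta\cong b_1\pf a$ with $a\in k^\times$. By \eqref{eq:transfer}, both $n_1|_U$ and $n_2|_{\varphi(U)}$ would be multiples of $\pf a$, contradicting Lemma~\ref{l:link}.
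\end{proof}

We can now prove part (i) of the Main Theorem. For two quaternion algebras, this is Albert's theorem.

\begin{theorem}\label{t:assoc}
Let $C_1,C_2$ be composition division algebras of dimension at least $2$, with $C_1$ associative. Then $C_1\otimes_kC_2$ has zero divisors if and only if $C_1$ and $C_2$ are linked.
\end{theorem}
\begin{proof}
One implication is Lemma~\ref{l:link}. Suppose that the algebras are unlinked and that $z$ is a left zero divisor. Its rank is at most $\dim C_1\le4$. By Proposition~\ref{p:small}, $U=C_1$ is a quaternion algebra whose norm has nonsquare determinant. This is impossible.
\end{proof}

\section{A family of products with zero divisors}\label{s:family}

\begin{notation}
Let $\sigma,\delta\in k$, and put $f(X)=X^2+\sigma X+\delta$. For $x,u\in k$ with $xf(x)(u^2-\delta)\ne0$, we define
\[\mathcal O(x,u)=\bigl(x,\;f(x),\;u^2-\delta\bigr).\]
In a pair $\mathcal O(x,u),\mathcal O(y,v)$, the parameters $\sigma$ and $\delta$ are always the same for both algebras.
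\end{notation}

\subsection{The construction}

An operator $J$ on a quadratic space $(U,n)$ is \emph{skew} if $n(Ja,b)=-n(a,Jb)$ for all $a,b\in U$.

\begin{lemma}\label{l:jacobi}
Let $(U,n)$ have an orthogonal basis $b_0,\dots,b_3$ with all $n(b_m)\neq0$, and put $\beta_m=n(b_m)/n(b_{m-1})$. The operator $J$ given by
\begin{equation}\label{eq:jacobi}
Jb_0=b_1,\quad Jb_1=b_2-\beta_1b_0,\quad Jb_2=b_3-\beta_2b_1,\quad Jb_3=-\beta_3b_2
\end{equation}
is skew, has cyclic vector $b_0$, and has characteristic polynomial
\[T^4+(\beta_1+\beta_2+\beta_3)T^2+\beta_1\beta_3.\]
Conversely, a skew operator with cyclic vector $b_0$ on an anisotropic $4$-dimensional space has this form in some orthogonal basis $b_0,\dots,b_3$.
\end{lemma}
\begin{proof}
The first assertions are a direct calculation. For the converse, orthogonalize $b_0,Jb_0,J^2b_0,J^3b_0$ without rescaling, and put $b_4=0$. Then $Jb_m-b_{m+1}$ lies in the span of $b_0,\dots,b_m$. By skewness, $n(Jb_m,b_l)$ vanishes for $l=m$ and for $l<m-1$, and equals $-n(b_m)$ for $l=m-1$. This gives \eqref{eq:jacobi}.
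\end{proof}

\begin{theorem}\label{t:zd}
If $\delta(\sigma^2-4\delta)\ne0$, then $\mathcal O(x,u)\otimes_k\mathcal O(y,v)$ has a zero divisor of rank $4$.
\end{theorem}
\begin{proof}
Let $i,j,\ell$ be standard generators of $\mathcal O(x,u)$, with squares $x$, $f(x)$ and $u^2-\delta$. The elements
\[b_0=1,\qquad b_1=i,\qquad b_2=j,\qquad b_3=x^{-1}\bigl(u\,ij+(ij)\ell\bigr)\]
are pairwise orthogonal. Their norms are $1$, $-x$, $-f(x)$ and $\delta f(x)/x$. Thus
\[\beta_1=-x,\qquad\beta_2=x+\sigma+\delta/x,\qquad\beta_3=-\delta/x.\]
By Lemma~\ref{l:jacobi}, their span $U$ carries a skew operator $J$ with characteristic polynomial $f(T^2)$. Define $b_m'$, $U'$ and $J'$ in the same way in $\mathcal O(y,v)$. Since $J$ and $J'$ are cyclic with the same characteristic polynomial, there is a linear bijection $\varphi\colon U\to U'$ with $\varphi J=J'\varphi$ and $\varphi(b_0)=b_0'$. Extend $\varphi$ by zero on $U^\perp$, and let $z$ be the element of rank $4$ with $\varphi_z=\varphi$.

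The polynomial $f(T^2)$ has four distinct roots $\pm\nu_1,\pm\nu_2$ in $\kb$. Two eigenvectors of a skew operator are orthogonal unless their eigenvalues have sum zero. Hence $U\otimes\kb=\Pi_1\perp\Pi_2$, where $\Pi_m$ is a hyperbolic plane whose isotropic lines are the eigenspaces for $\pm\nu_m$. Likewise $U'\otimes\kb=\Pi_1'\perp\Pi_2'$. The map $\varphi$ sends the isotropic lines of $\Pi_m$ to those of $\Pi_m'$. It therefore restricts to a similitude $\Pi_m\to\Pi_m'$, with multiplier $\lambda_m^2$, say. So there are orthonormal families for which
\[z=\lambda_1(e_1\otimes e_1'+e_2\otimes e_2')+\lambda_2(e_3\otimes e_3'+e_4\otimes e_4').\]
As $\lambda_1-\lambda_1+\lambda_2-\lambda_2=0$, Proposition~\ref{p:sing}(ii) shows that $L_z$ is singular.
\end{proof}

\begin{remark}
Using \eqref{eq:jacobi} to compute $\varphi$, we find that this zero divisor is
\begin{multline*}
z=1\otimes1-\frac1x\,b_1\otimes b_1'-\frac1{f(x)}\,b_2\otimes\bigl(b_2'+y-x\bigr)\\
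+\frac{x}{\delta f(x)}\,b_3\otimes\Bigl(b_3'+\Bigl(\frac\delta x-\frac\delta y\Bigr)b_1'\Bigr).
\end{multline*}
\end{remark}

\subsection{Recognizing members of the family}

The next theorem, together with Proposition~\ref{p:small}, proves part (iii) of the Main Theorem.

\begin{theorem}\label{t:versal}
Let $C_1,C_2$ be unlinked octonion algebras such that $C_1\otimes_kC_2$ has a zero divisor of rank $4$. Then $C_1\cong\mathcal O(x,u)$ and $C_2\cong\mathcal O(y,v)$ for some $\sigma,\delta,x,y,u,v\in k$ with $\delta(\sigma^2-4\delta)\ne0$.
\end{theorem}
\begin{proof}
We use the notation of Proposition~\ref{p:small}. Over $k$ itself, $Z=k[s]$ is a quadratic field extension and \eqref{eq:transfer} holds. Let $J$ be a nonzero $Z$-linear operator on $U$ which is skew for $\beta$. Then $J^2=\eta$ for some $\eta\in Z^\times$. The characteristic polynomial of $J$ over $k$ is $f(T^2)$, where $\sigma=-\Tr_{Z/k}\eta$ and $\delta=N_{Z/k}\eta$. By \eqref{eq:transfer}, $J$ is skew for $n_1$, and the operator $\varphi J\varphi^{-1}$ on $\varphi(U)$ is skew for $n_2$.

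An alternating matrix has square determinant. Hence $\delta=\det J$ equals the determinant of $n_1|_U$ modulo squares, and so $\delta$ is not a square. It follows that $\eta\notin k$ and $\eta\notin Z^{\times2}$. Therefore $\sigma^2\ne4\delta$, the polynomial $f(T^2)$ is irreducible, and every nonzero vector is cyclic for $J$.

Choose a nonzero $a\in U$. Left multiplication by $\overline a$ is a similitude of $C_1$. Transporting $U$ and $J$ along it, we may assume that $1\in U$. Apply Lemma~\ref{l:jacobi} with $b_0=1$, and put $x=-\beta_1$. Then $\beta_3=-\delta/x$ and $\beta_2=f(x)/x$. So $b_1$ and $b_2$ are orthogonal pure elements with squares $x$ and $f(x)$. They generate a quaternion subalgebra $Q\cong(x,f(x))$.

Write $xb_3=u\,b_1b_2+b$ with $u\in k$ and $b\in Q^\perp$. Since $n_1(b_3)=\delta f(x)/x$, we have
\[n_1(b)=xf(x)(\delta-u^2)\ne0.\]
Thus $C_1=Q\oplus Qb$. As $xf(x)$ is a norm from $Q$, we conclude that $n_1\cong\pf{x,f(x),u^2-\delta}$. The same argument applies to $C_2$ and $\varphi J\varphi^{-1}$, with the same polynomial $f$.
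\end{proof}

For the proof of part (ii) we need a second way to recognize these pairs.

\begin{lemma}\label{l:recog}
Let $Z=K(\sqrt d)$ be a quadratic field extension, and let $Q_1,Q_2$ be quaternion $K$-algebras. Suppose that each $Q_i\otimes_KZ$ contains a pure element $p_i$, with $p_1^2=p_2^2\ne0$. Let $u_1,u_2\in K$, and let $C_i$ be the octonion algebra with norm $n_{Q_i}\otimes\pf{u_i^2-d}$. If $C_1$ and $C_2$ are unlinked, then $C_1\cong\mathcal O(x,u)$ and $C_2\cong\mathcal O(y,v)$ for some $\sigma,\delta,x,y,u,v\in K$.
\end{lemma}
\begin{proof}
The $C_i$ are division algebras, and hence so are the $Q_i$. Put $\theta=p_1^2=\theta_0+\theta_1\sqrt d$, with $\theta_0,\theta_1\in K$.

We claim that $\theta\notin K^\times Z^{\times2}$. Suppose that $\theta\in aZ^{\times2}$ with $a\in K^\times$. Then $Q_i$ is split by $K(\sqrt a,\sqrt d)$. Over $K(\sqrt a)$ it therefore has the form $(d,c_i)$, and the norm of $C_i$ becomes $\pf{d,c_i,u_i^2-d}$. This form is isotropic because $(d,u_i^2-d)=0$. That contradicts Lemma~\ref{l:link} and proves the claim. In particular, $\theta_1\ne0$.

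Write $p_i=p_i'+\sqrt d\,p_i''$ with $p_i',p_i''$ pure in $Q_i$. Then
\[(p_i')^2+d\,(p_i'')^2=\theta_0,\qquad p_i'p_i''+p_i''p_i'=\theta_1.\]
It follows that $\xi_i=(p_i'')^2$ is nonzero. The pure element $m_i=p_i'-\frac{\theta_1}{2\xi_i}p_i''$ anticommutes with $p_i''$. It is nonzero, since otherwise $\theta\in\xi_iZ^{\times2}$. Now put
\[\sigma=-\theta_0,\qquad\delta=\frac{d\theta_1^2}4,\qquad x_i=\frac{\theta_1^2}{4\xi_i}.\]
Then $m_i^2=\theta_0-d\xi_i-x_i=-f(x_i)/x_i$. Hence $f(x_i)\neq0$ and
\[Q_i\cong(\xi_i,m_i^2)\cong(x_i,f(x_i)).\]
Finally, $u_i^2-d$ equals $(\theta_1u_i/2)^2-\delta$ up to a square. So $C_i\cong\mathcal O(x_i,\theta_1u_i/2)$.
\end{proof}

\section{Anisotropy of the Albert form}\label{s:anis}

Fix a field $k_0$. We will construct, over an extension of $k_0$, an unlinked pair of octonion algebras satisfying the hypotheses of Lemma~\ref{l:recog}.

\subsection{A quaternion algebra from an indecomposable algebra}

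We first extract a statement about quaternion algebras from Theorem~\ref{t:indec}. The method, restriction to a quadratic subfield followed by corestriction, is a familiar one for triquadratic extensions; compare \cite{Ba} and \cite[Section 5]{QT}.

\begin{lemma}\label{l:P}
There are an extension $F$ of $k_0$, elements $a_1,a_2,d\in F^\times$ which are independent modulo squares, and elements $u_1,u_2\in F$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The classes $(a_1,u_1^2-d)$ and $(a_2,u_2^2-d)$ are equal. Call this class $P$.
\item There is no $g\in F^\times$ with $P=(a_1,g)$ and $(d,g)=(a_1a_2,g)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{t:indec}, some extension $F$ of $k_0$ carries a division algebra $D$ of degree $8$ and exponent $2$ which is not a product of three quaternion algebras, and $D$ has a maximal subfield $F(\sqrt{a_1},\sqrt{a_2},\sqrt d)$. Put $Z=F(\sqrt d)$ and $N=N_{Z/F}$.

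By (B1), the class of $D$ over $Z(\sqrt{a_1})$ has the form $(a_2,\omega)$. Its corestriction to $Z$ is $2[D_Z]=0$. By (B2) and Lemma~\ref{l:norm}, we may therefore take $\omega=w_2\in Z^\times$. Using (B1) again, we find $w_1\in Z^\times$ with
\[[D_Z]=(a_1,w_1)+(a_2,w_2).\]
Corestriction to $F$ gives $(a_1,Nw_1)=(a_2,Nw_2)$. Call this class $P$.

Suppose that $g$ is as in (ii). Since $(d,g)=0$, the element $g$ is a norm from $Z$. Since $(a_1a_2,g)=0$, Lemma~\ref{l:norm} yields $g'\in Z^\times$ with $Ng'\in gF^{\times2}$ and $(a_1a_2,g')=0$ in $\Br Z$. Thus
\[[D_Z]=(a_1,w_1g')+(a_2,w_2g').\]
Moreover $(a_2,g)=(a_1,g)=P$, so $(a_i,N(w_ig'))=0$ for $i=1,2$. By Lemma~\ref{l:norm}, $(a_i,w_ig')=(a_i,r_i)$ in $\Br Z$ for some $r_i\in F^\times$. Now (B1) gives
\[[D]=(a_1,r_1)+(a_2,r_2)+(d,r_3)\]
for some $r_3\in F^\times$. Comparing degrees, we see that $D$ is a product of three quaternion algebras. This contradiction proves (ii).

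Taking $g=1$ in (ii) shows that $P\ne0$. Hence $w_i\notin F$, and we can write $w_i\in F^\times(u_i+\sqrt d)$ with $u_i\in F$. Then $Nw_i$ equals $u_i^2-d$ up to a square, which gives (i).
\end{proof}

From now on we keep the notation of Lemma~\ref{l:P}. We write $n_P$ for the norm form of the quaternion algebra with class $P$.

\begin{lemma}\label{l:c}
There are an extension $F'$ of $F$ in which $F$ is algebraically closed, and elements $c\in F'^\times$ and $\nu\in F'(\sqrt d)^\times$, such that
\begin{enumerate}[\rm(i)]
\item the form $n_P\perp-c\,n_P$ is anisotropic over $F'$;
\item $(a_1,c\nu)=(a_2,\nu)=0$ in $\Br F'(\sqrt d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c,t_1,t_2$ be indeterminates. Over $F_1=F(c,t_1,t_2)$, consider
\[A=(a_1,c)\otimes(d,t_1)\otimes(a_1a_2,t_2).\]
This is a division algebra, because $a_1,d,a_1a_2$ are independent modulo squares. Let $F'$ be the function field of its Severi--Brauer variety. Then $F$ is algebraically closed in $F'$, and $F'$ splits $A$.

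Over $F'(\sqrt d)$ we have $(a_1,c)=(a_1a_2,t_2)$. By (B3), there is $\nu$ with $(a_1,c)=(a_1,\nu)=(a_1a_2,\nu)$. This proves (ii).

Suppose that (i) fails. Then $c$ is a reduced norm from $P$ over $F'$, so $(c)\cup P$ vanishes in $H^3(F')$. By Theorem~\ref{t:kernel},
\begin{equation}\label{eq:cup}
(c)\cup P=(h)\cup\bigl((a_1,c)+(d,t_1)+(a_1a_2,t_2)\bigr)
\end{equation}
in $H^3(F_1)$, for some $h\in F_1^\times$.

We read \eqref{eq:cup} over $L=F((c))((t_1))((t_2))$. The ring $H^*(L)$ is a free $H^*(F)$-module, with basis the eight products of distinct classes among $(c),(t_1),(t_2)$; see \cite[Part 1, Section 7]{GMS}. Recall also that $(t)\cup(t)=(-1)\cup(t)$ for every $t$. Modulo squares in $L$, we can write
\[h=g\,c^{\,m_0}t_1^{m_1}t_2^{m_2}\qquad\text{with }g\in F^\times\text{ and }m_0,m_1,m_2\in\{0,1\}.\]
The coefficients of $(c)\cup(t_1)$ and of $(c)\cup(t_2)$ in \eqref{eq:cup} give
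\[m_0(d)+m_1(a_1)=0,\qquad m_0(a_1a_2)+m_2(a_1)=0\]
in $H^1(F)$. By independence, $m_0=m_1=m_2=0$. The coefficients of $(c)$, $(t_1)$ and $(t_2)$ now give
\[P=(a_1,g),\qquad(d,g)=0,\qquad(a_1a_2,g)=0.\]
This contradicts Lemma~\ref{l:P}(ii).
\end{proof}

\subsection{An unlinked pair}

\begin{proposition}\label{p:pair}
Let $K=F'(X_1,X_2,t)$, where $X_1,X_2,t$ are indeterminates. Then the octonion algebras
\[C_1=(a_1,\;t,\;X_1^2-d),\qquad C_2=(a_2,\;ct,\;X_2^2-d)\]
are unlinked. Moreover, $C_1\cong\mathcal O(x,u)$ and $C_2\cong\mathcal O(y,v)$ for some $\sigma,\delta,x,y,u,v\in K$.
\end{proposition}
\begin{proof}
Put $\pi_i=X_i^2-d$ and $\rho_i=\pf{a_i,\pi_i}$. The Albert form is
\[(\rho_1'\perp-\rho_2')\perp-t\,(\rho_1\perp-c\rho_2).\]
By Springer's theorem, it suffices to show that both forms in parentheses are anisotropic over $F'(X_1,X_2)$.

The first one is
\[\langle-a_1,a_2\rangle\perp-\pi_1\pf{a_1}\perp\pi_2\pf{a_2}.\]
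Embed $F'(X_1,X_2)$ in $F'(\sqrt d)((X_1-\sqrt d))((X_2-\sqrt d))$. Here $\pi_1$ and $\pi_2$ are uniformizers for the two successive valuations. None of $a_1a_2$, $a_1$, $a_2$ is a square in $F'(\sqrt d)$. So the three binary forms $\langle-a_1,a_2\rangle$, $\pf{a_1}$, $\pf{a_2}$ are anisotropic over $F'(\sqrt d)$. Two applications of Springer's theorem show that the first form is anisotropic.

In the second form, substitute $X_i=u_i$. By Lemma~\ref{l:P}(i), the result is $n_P\perp-c\,n_P$, which is anisotropic by Lemma~\ref{l:c}(i). By Lemma~\ref{l:spec}, the second form is anisotropic as well. Thus $C_1$ and $C_2$ are unlinked.

Finally, let $Q_1=(a_1,t)$ and $Q_2=(a_2,ct)$. By Lemma~\ref{l:c}(ii), we have $Q_i\cong(a_i,c\nu t)$ over $K(\sqrt d)$ for $i=1,2$. Hence both algebras acquire a pure element with square $c\nu t$, and Lemma~\ref{l:recog} applies.
\end{proof}

It remains to deduce part (ii) of the Main Theorem.

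\begin{theorem}\label{t:main}
Let $k=k_0(\sigma,\delta,x,y,u,v)$ be the rational function field in six variables. Then $\mathcal O(x,u)\otimes_k\mathcal O(y,v)$ has an anisotropic Albert form and a zero divisor of rank $4$.
\end{theorem}
\begin{proof}
The zero divisor is provided by Theorem~\ref{t:zd}. The Albert form is
\[\pf{x,f(x),u^2-\delta}'\perp-\pf{y,f(y),v^2-\delta}'.\]
Up to sign, its diagonal entries are products of the six polynomials displayed. Proposition~\ref{p:pair} gives an extension $K$ of $k_0$ and a point of $K^6$ at which these polynomials are nonzero and the form is anisotropic. By Lemma~\ref{l:spec}, the Albert form is anisotropic over $K(\sigma,\delta,x,y,u,v)$, and hence over the subfield $k$.
\end{proof}

\subsection{Concluding remarks}

In characteristic different from $2$ and $3$, the algebra of Theorem~\ref{t:main} is a structurable division algebra, by \cite{Ri}. So each of its zero divisors has a conjugate inverse.

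Unlinked octonion algebras can also have a product without zero divisors. An example is $(t_1,t_2,t_3)\otimes(t_4,t_5,t_6)$ over $k_0(t_1,\dots,t_6)$. After clearing denominators, one computes in a nonassociative twisted group ring of $\mathbb Z^6$ over $k_0$, where lexicographically leading terms have nonzero product. Thus both behaviours occur when the Albert form is anisotropic. Theorems~\ref{t:zd} and~\ref{t:versal} describe exactly the unlinked pairs with a zero divisor of rank $4$. We do not know whether an unlinked pair can have zero divisors of higher rank only.

\end{document}
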